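\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\title{Torsion orders of Fermat quotients and integral Weil classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiammengo and L\"uders conjecture that a diagonal quotient of a product of Fermat hypersurfaces of degree $d$ has a decomposition of the diagonal over $\ZZ[1/d]$ as soon as it has no holomorphic forms. We bound the prime-to-$d$ part of its torsion order in terms of $d$ alone. So for every $d$ the conjecture holds outside one finite set of primes, in all dimensions at once. The bound measures the failure of the integral Hodge conjecture for finitely many Weil classes of codimension two, and it is finite by the recent proof of the rational Hodge conjecture for CM abelian varieties. For threefolds we show that the conjecture is equivalent to the integral algebraicity of the Weil classes that occur. For quotients of Fermat threefolds we bound the whole torsion order independently of $d$.
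\end{abstract}

\maketitle

The purpose of this note is to prove uniform bounds for the torsion orders in a conjecture of \cite{FL}, and to identify what separates these bounds from the full conjecture. Varieties are complex unless another field is named.

We begin by fixing the terminology.

\begin{defn}
Let $X$ be a smooth projective geometrically connected variety over a field $K$, and let $\delta_X\in X(K(X))$ be its generic point. The \textbf{torsion order} $\Tor(X)$ is the order of $\delta_X$ in the cokernel of $\CH_0(X)\to \CH_0(X_{K(X)})$; see \cite{CL}. It is a birational invariant and may be infinite. For $K=\CC$ it is the order of $\delta_X-x$, where $x\in X(\CC)$ is any point.

The group $\Gamma_{d,n}=\mu_d^{n+2}/\mu_d$ acts on the Fermat hypersurface $F_{d,n}\subset\PP^{n+1}$ of degree $d$. A \textbf{Fermat quotient of degree $d$} is a smooth projective variety birational to
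\[
(F_{d,n_1}\times\dots\times F_{d,n_m})/H,\qquad H\subset \Gamma_{d,n_1}\times\dots\times\Gamma_{d,n_m},\quad n_j\geq 1.
\]
We call $X$ \textbf{$\OO$-acyclic} if $H^i(X,\OO_X)=0$ for all $i>0$.
\end{defn}

A variety of finite torsion order is $\OO$-acyclic \cite{BS}. The converse is a form of Bloch's conjecture. The following integral refinement is \cite[Conjecture 1.8]{FL}.

\begin{conj}[Fiammengo--L\"uders]\label{conj}
The torsion order of an $\OO$-acyclic Fermat quotient of degree $d$ divides a power of $d$.
\end{conj}

Fiammengo and L\"uders decompose zero-cycles into characters, refining a method of Inose and Mizukami. They obtain decompositions of the diagonal for a particular conic bundle over $\PP^3$, and for $F_{d,n}$ when $d$ is prime and $2d\leq n+4$. With rational coefficients, Hazama \cite{Ha} reduced the general Hodge conjecture for CM abelian varieties to the usual one in codimension two. A recent preprint \cite{OA} proves that every rational Hodge class on a CM abelian variety is algebraic. Together with Kimura's nilpotence theorem \cite{Ki}, this makes the torsion order in Conjecture \ref{conj} finite for each single $X$. Our concern is which primes divide it, and how it varies with $X$.

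From now on $d\geq 3$ and $E=\QQ(\zeta_d)$. A \emph{CM type} is a set $\Phi$ of embeddings $E\to\CC$ whose complex conjugate $\ol\Phi$ is its complement. Put $A_\Phi=\CC^\Phi/\ZZ[\zeta_d]$.

\begin{defn}
A quadruple $(\Phi_1,\dots,\Phi_4)$ of CM types is \textbf{balanced} if every embedding belongs to exactly two of the $\Phi_i$. For $A=A_{\Phi_1}\times\dots\times A_{\Phi_4}$, the space of \textbf{Weil classes}
\[
W(A)={\textstyle\bigwedge^4_E}\,H^1(A,\QQ)\subset H^4(A,\QQ)
\]
then has Hodge type $(2,2)$. Let $w(A)$ be the least positive integer $w$ such that $w\cdot\bigl(W(A)\cap H^4(A,\ZZ[1/d])\bigr)$ lies in the image of $\CH^2(A)\otimes\ZZ[1/d]$, or $\infty$ if there is none. Let $w(d)$ be the least common multiple of the $w(A)$ over the finitely many balanced quadruples.
\end{defn}

\begin{thm}\label{thm:main}
Assume that $w(d)$ is finite. For every $\OO$-acyclic Fermat quotient $X$ of degree $d$, the torsion order is finite and its prime-to-$d$ part divides $w(d)^{\varphi(d)-2}$.
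\end{thm}

By \cite{OA} the assumption always holds, which gives the following.

\begin{cor}\label{cor:main}
For every $d$ there is an integer $N(d)>0$ such that the torsion order of every $\OO$-acyclic Fermat quotient of degree $d$, of any dimension, divides $N(d)$ times a power of $d$.
\end{cor}

\begin{rem}
This falls short of Conjecture \ref{conj}, since we do not prove that $w(d)=1$. Theorem \ref{thm:converse} below shows that the integral Hodge problem cannot be avoided. The preprint \cite{OA} is used only in Corollary \ref{cor:main} and Theorem \ref{thm:absolute}.
\end{rem}

For the proof, fix a prime $\ell\nmid d$ and put $\Lambda=\ZZ_{(\ell)}$ and $R=\Lambda[\zeta_d]$. The ring $R$ is a principal ideal domain, and it is finite \'etale over $\Lambda$ with Galois group $G=(\ZZ/d)^\times$. We use contravariant Chow motives with coefficients in $R$, so that
\[
\Hom(h(X),h(Y))=\CH^{\dim X}(X\times Y)\otimes R .
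\]
We write $\one$ for the unit, $\LL$ for the Lefschetz motive, and $H(M)$ for the Betti realization of $M$. The latter is a $\Lambda$-Hodge structure with an action of $R$.

Restricting correspondences to the generic point of $Y$ defines an additive tensor functor $M\mapsto M^\circ$ from effective motives to the birational motives of Kahn and Sujatha \cite{KS}, where
\[
\Hom(h(X)^\circ,h(Y)^\circ)=\CH_0(X_{\CC(Y)})\otimes R .
\]
Birational morphisms become isomorphisms. By localization and resolution of singularities, the morphisms sent to zero are those that factor through $h(S)\otimes\LL$ for some smooth projective $S$, possibly disconnected. In particular $\LL^\circ=0$.

An integer \emph{kills} an object if it kills its identity. Write $h(X)=\one\oplus\tilde h(X)$. The identity of $\tilde h(X)^\circ$ is $\delta_X-x$. Hence a positive integer $c$ kills $\tilde h(X)^\circ$ if and only if $\Tor(X)$ is finite and its $\ell$-part divides $c$.

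Let $D$ and $D'$ be smooth projective curves, possibly disconnected. The theory of divisorial correspondences identifies $\Hom(h^1(D),h^1(D'))$ with the $R$-linear morphisms of Hodge structures $H^1(D,R)\to H^1(D',R)$. So $H$ is fully faithful on direct summands of such motives. Call a summand $L$ of some $h^1(D)$ a \textbf{line} if $H(L)$ has rank one over $R$. Its \textbf{type} is the CM type consisting of those $\sigma$ for which $H(L)\otimes_{R,\sigma}\CC$ has Hodge type $(1,0)$. By full faithfulness, lines of the same type are isomorphic.

\begin{lem}\label{lem:lines}
For every CM type $\Phi$ there is a line $L_\Phi$ of type $\Phi$. Moreover, write
\[
H^1(A_\Phi,R)=\bigoplus_{t\in G}Rx_t,
\]
where $a\in\ZZ[\zeta_d]$ acts on $x_t$ by the scalar $t(a)$. There are morphisms $h(A_\Phi)\to L_\Phi$ and $L_\Phi\to h(A_\Phi)$ inducing isomorphisms between $Rx_1$ and $H(L_\Phi)$.
\end{lem}

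\begin{proof}
The decomposition exists because $H^1(A_\Phi,\Lambda)$ is free of rank one over $R$ and $R\otimes_\Lambda R=\prod_G R$. Under $\sigma:R\to\CC$, the class $x_t$ has type $(1,0)$ if $\sigma t\in\Phi$ and type $(0,1)$ otherwise. So $\theta_t=x_t\wedge x_{-t}$ has type $(1,1)$ under every $\sigma$. By the Lefschetz theorem it is an $R$-linear combination of divisor classes.

Let $\gamma$ be the product of the $\theta_t$ over representatives of the nontrivial classes in $G/\{\pm1\}$. Then $\gamma=\sum r_j[D_j]$ for integral curves $D_j\subset A_\Phi$ and $r_j\in R$. Up to sign, $\gamma\wedge x_1\wedge x_{-1}$ is the exterior product of a basis of $H^1(A_\Phi,R)$. Its integral is therefore a unit $u$.

Let $D$ be the disjoint union of the normalizations $\tilde D_j$, with its map $f:D\to A_\Phi$. Define
\[
\rho:H^1(D,R)\to Rx_1,\qquad \rho(y)=u^{-1}\Bigl(\sum_j r_j\int_{\tilde D_j}y\wedge f^*x_{-1}\Bigr)x_1 .
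\]
This is a morphism of Hodge structures, since $x_1$ and $x_{-1}$ have opposite types under every $\sigma$. Also $\rho(f^*x_1)=x_1$. So $f^*\rho$ is an idempotent of $h^1(D)$, and its image is a line $L_\Phi$ of type $\Phi$. The first morphism is induced by $f^*$. The second is given by $\rho$, which is the class of a divisor with $R$-coefficients on $D\times A_\Phi$.
\end{proof}

The use of the Merkurjev--Suslin theorem in the next proof follows Gorchinskiy and Orlov \cite{GO}.

\begin{lem}\label{lem:invertible}
We have $L_\Phi\otimes L_{\ol\Phi}\cong\LL$. Consequently a tensor product of lines is invertible, and its endomorphism ring is $R$.
\end{lem}

\begin{proof}
Let $L=L_\Phi$ be a summand of $h^1(D)$. As $h^1(D)^\vee\otimes\LL\cong h^1(D)$, the motive $L^\vee\otimes\LL$ is a line of type $\ol\Phi$. The composition $\one\to L\otimes L^\vee\to\one$ is the Euler characteristic $-1$. Hence
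\[
L_\Phi\otimes L_{\ol\Phi}\cong\LL\oplus N,
\]
where $N$ is cut out by a projector $\pi$ on the surface $S=D\times D$ and $H(N)=0$. We must show that $\pi=0$.

With rational coefficients, $h(S)$ is finite dimensional, so the homologically trivial idempotent $\pi$ vanishes \cite{Ki}. Thus $m\pi=0$ for some power $m$ of $\ell$.

Let $F/\CC$ be a finitely generated field. For $i\leq2$, the $m$-torsion of $\CH^i(S_F)$ is a subquotient of $H^{2i-1}_{\text{\'et}}(S_F,\mu_m^{\otimes i})$, compatibly with correspondences. Indeed, it is a quotient of the motivic cohomology group $H^{2i-1}(S_F,\ZZ/m(i))$. That group injects into \'etale cohomology, by Kummer theory for $i=1$ and by \cite{MS} for $i=2$. Since $H^*(S,\ZZ)$ is torsion free,
\[
H^*_{\text{\'et}}(S_F,\ZZ/m)=H^*(S,\ZZ/m)\otimes H^*(F,\ZZ/m),
\]
and $\pi$ acts as zero on this group tensored with $R$. Now $\pi(\CH^i(S_F)\otimes R)$ is $m$-torsion and $\pi$ is the identity on it. So it is zero, for all $i$ and all $F$.

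Finally, filter $\CH^*(S\times S)\otimes R$ by the dimension of the image of a cycle in one factor, and let $\pi$ act through the other factor. The filtration is finite and stable under $\pi$. Its graded pieces are quotients of sums of groups $\CH^*(S_F)\otimes R$. So the idempotent $\pi$ acts nilpotently, hence as zero. Applying it to the diagonal gives $\pi=0$.
\end{proof}

\begin{lem}\label{lem:weil}
Let $(\Phi_1,\dots,\Phi_4)$ be balanced, let $A=\prod A_{\Phi_i}$, and assume that $w=w(A)$ is finite. There are morphisms in both directions between $\LL^{\otimes2}$ and $L_{\Phi_1}\otimes\dots\otimes L_{\Phi_4}$ whose two compositions are $w^2$ times a unit.
\end{lem}

\begin{proof}
Put $W_\Lambda=W(A)\cap H^4(A,\Lambda)$. The classes
\[
\xi_t=x_t\otimes x_t\otimes x_t\otimes x_t\in H^4(A,R),\qquad t\in G,
\]
span $W(A)\otimes E$ and are part of a basis of $H^4(A,R)$. So they form a basis of $W_\Lambda\otimes R$. Hence $w\xi_1$ is the class of a morphism $\LL^{\otimes 2}\to h(A)$. Composing with the morphisms of Lemma \ref{lem:lines}, we get $\LL^{\otimes2}\to\bigotimes L_{\Phi_i}$, whose realization is $w$ times an isomorphism.

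The conjugate quadruple has the same underlying abelian variety and the same Weil classes. So there is a similar morphism $\LL^{\otimes2}\to\bigotimes L_{\ol\Phi_i}$. By Lemma \ref{lem:invertible}, tensoring it with $\LL^{\otimes-2}\otimes\bigotimes L_{\Phi_i}$ gives the morphism in the opposite direction. Both compositions are scalars, again by Lemma \ref{lem:invertible}, so they can be computed on the realization.
\end{proof}

Let $C$ be the Fermat curve $y^d+z^d=1$. It is a Galois cover of the line with coordinate $t=y^d$, with group $\Gamma=\mu_d^2$. The $\Gamma$-invariant part of $h(C)$ is $h(\PP^1)=\one\oplus\LL$. Its complement is
\[
h^1(C)=\bigoplus_{\psi\neq1}L_\psi,
\]
where $\psi$ runs over the characters $\Gamma\to R^\times$. The eigenspaces of $\Gamma$ on $H^1(C,\CC)$ have dimension at most one. So each $L_\psi$ is zero or a line. In the second case we denote its type by $\Phi(\psi)$.

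For a nontrivial character $\chi=(\chi_1,\dots,\chi_n)$ of $\Gamma^n$, put
\[
I(\chi)=\{i:\chi_i\neq1\},\qquad M_\chi=\bigotimes_{i\in I(\chi)}L_{\chi_i}.
\]
The first assertion below is the inductive structure of Shioda and Katsura \cite{SK}.

\begin{lem}\label{lem:characters}
A Fermat quotient $X$ of degree $d$ and dimension $n$ is birational to $C^n/K$ for a subgroup $K\subset\Gamma^n$. We have
\[
\tilde h(X)^\circ\cong\bigoplus_{\chi\neq1,\ \chi|_K=1}M_\chi^\circ .
\]
If $X$ is $\OO$-acyclic, then $\bigcap_{i\in I(\chi)}\Phi(\chi_i)=\emptyset$ for every $\chi$ in this sum with $M_\chi\neq0$.
\end{lem}

\begin{proof}
The function field of $F_{d,n}$ is obtained from that of the affine space $u_0+\dots+u_n=1$ by adjoining the $d$-th roots of the $u_i$. Put $t_i=u_i/(u_0+\dots+u_i)$, so that $t_0=1$. Then
\[
u_i=t_i\prod_{j>i}(1-t_j).
\]
Hence $\CC(t_1,\dots,t_n)\subset\CC(F_{d,n})\subset\CC(C^n)$, and $\Gamma_{d,n}$ fixes the smallest of these fields. Apply this to each factor. It exhibits $\CC(X)$ as an intermediate field of the Galois extension $\CC(C^n)/\CC(t_1,\dots,t_n)$, which gives $K$.

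Choose a smooth projective $K$-equivariant modification $Y\to C^n$ with a morphism $q:Y\to X$. Then $q_*q^*=|K|$. At the generic point of $Y$ we also have $q^*q_*=\sum_{g\in K}g^*$. As $|K|$ is invertible in $R$, this identifies $h(X)^\circ$ with the $K$-invariant part of
\[
h(Y)^\circ=(h(C)^\circ)^{\otimes n}=\one\oplus\bigoplus_{\chi\neq1}M_\chi^\circ .
\]
Taking the cokernel of the map from $\one$ gives the stated formula.

Suppose that $\sigma$ belongs to $\Phi(\chi_i)$ for all $i\in I(\chi)$. Then $C$ has nonzero holomorphic one-forms with characters $\sigma\chi_i$. Their exterior product is a nonzero $K$-invariant holomorphic form of positive degree on $C^n$, and so on $Y$. Its trace is a nonzero holomorphic form on $X$. By Hodge symmetry, $X$ is not $\OO$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $w=w(d)$. We claim that if $\Phi_1,\dots,\Phi_r$ are CM types with empty intersection, then $w^{2(r-2)}$ kills $(L_{\Phi_1}\otimes\dots\otimes L_{\Phi_r})^\circ$. Necessarily $r\geq2$. For $r=2$ we have $\Phi_2=\ol\Phi_1$, and the claim follows from Lemma \ref{lem:invertible}.

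Let $r\geq3$. A CM type is determined by its intersection with $\Phi_1$, and this intersection can be any subset of $\Phi_1$. Define $\Psi$ and $\Psi'$ by
\[
\Psi\cap\Phi_1=\Phi_{r-1}\cap\Phi_r\cap\Phi_1,\qquad
\Psi'\cap\Phi_1=(\Phi_{r-1}\cup\Phi_r)\cap\Phi_1 .
\]
The indicator functions of $\Psi,\Psi'$ have the same sum as those of $\Phi_{r-1},\Phi_r$. This is clear on $\Phi_1$, and it follows on $\ol\Phi_1$ by conjugation. So $(\Phi_{r-1},\Phi_r,\ol\Psi,\ol{\Psi'})$ is balanced.

By Lemmas \ref{lem:invertible} and \ref{lem:weil}, multiplication by $w^2$ on $L_{\Phi_{r-1}}\otimes L_{\Phi_r}$ factors through $L_\Psi\otimes L_{\Psi'}$. Therefore multiplication by $w^2$ on $\bigotimes L_{\Phi_i}$ factors through
\[
(L_{\Phi_1}\otimes\dots\otimes L_{\Phi_{r-2}}\otimes L_\Psi)\otimes L_{\Psi'} .
\]
The $r-1$ types in the parentheses have empty intersection. An integer that kills an object also kills its tensor product with any other object. So the claim follows by induction.

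Now take a nonzero $M_\chi$ in Lemma \ref{lem:characters}. Choose one of its types, say $\Phi_1$. For each of the $\varphi(d)/2$ embeddings in $\Phi_1$, choose a factor of $M_\chi$ whose type omits it. Together with the first factor, we have selected at most $\varphi(d)/2+1$ factors whose types have empty intersection. By the claim, $w^{\varphi(d)-2}$ kills $M_\chi^\circ$. Hence it kills $\tilde h(X)^\circ$. This holds for every prime $\ell\nmid d$, which proves the theorem.
\end{proof}

In dimension three the argument can be reversed. Let $X$ be an $\OO$-acyclic Fermat quotient birational to $C^3/K$. Let $\Sigma$ be the set of characters $\chi$ that are trivial on $K$ and for which $M_\chi$ is a product of three lines. For $\chi\in\Sigma$, no embedding lies in all three of the types $\Phi(\chi_i)$. By conjugation, every embedding lies in at least one. So there is a unique fourth type that completes them to a balanced quadruple. Let $A_\chi$ be the corresponding product of four abelian varieties.

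The next statement may be compared with Voisin's criterion \cite{Vo17} for a cohomological decomposition of the diagonal of a rationally connected threefold.

\begin{thm}\label{thm:converse}
Let $X$ be an $\OO$-acyclic Fermat quotient of degree $d$ and dimension three, and let $\ell\nmid d$. Then $\Tor(X)$ is finite and prime to $\ell$ if and only if $w(A_\chi)$ is finite and prime to $\ell$ for all $\chi\in\Sigma$. In particular, $X$ satisfies Conjecture \ref{conj} if and only if the Weil classes of all the $A_\chi$ satisfy the integral Hodge conjecture over $\ZZ[1/d]$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:invertible} and \ref{lem:characters}, the summands $M_\chi^\circ$ with $\chi\notin\Sigma$ vanish. Fix $\chi\in\Sigma$, with quadruple $(\Phi_1,\dots,\Phi_4)$. If $w(A_\chi)$ is finite and prime to $\ell$, then Lemma \ref{lem:weil} gives $M_\chi\cong L_{\ol\Phi_4}\otimes\LL$. So $M_\chi^\circ=0$.

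Conversely, suppose that $M_\chi^\circ=0$. Then there is a split epimorphism $\beta:h(S)\otimes\LL\to M_\chi$ with $S$ smooth and projective. It induces a split surjection of Hodge structures
\[
H^1(S,R)\to H(M_\chi)(1).
\]
The target has rank one and type $\ol\Phi_4$. So it is isomorphic to the summand $Rx_{-1}$ of $H^1(A_{\Phi_4},R)$. Hence there is a morphism of Hodge structures $\alpha:H^1(A_{\Phi_4},R)\to H^1(S,R)$ such that $\beta\alpha(x_{-1})$ generates $H(M_\chi)$. By the theory of the Albanese variety, $\alpha$ is an $R$-linear combination of pullbacks along morphisms $S\to A_{\Phi_4}$.

The class $x_{-1}\otimes x_1$ on $A_{\Phi_4}\times A_{\Phi_4}$ has type $(1,1)$ under every embedding, so it is algebraic. Apply $\alpha$ and $\beta$ to its first factor, followed by the morphisms $L_{\Phi_i}\to h(A_{\Phi_i})$ for $i=1,2,3$. The result is a morphism $\LL^{\otimes2}\to h(A_\chi)$ whose class is a unit multiple of $\xi_1$.

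The group $G$ acts on the coefficients, preserves algebraic classes, and permutes the modules $R\xi_t$ transitively. So all of $W_\Lambda\otimes R$ is algebraic over $R$. By faithful flatness, $W_\Lambda$ is algebraic over $\Lambda$.
\end{proof}

So far $d$ has been fixed. For quotients of a single Fermat threefold we can let it vary, and include the primes dividing $d$.

We use two standard properties of the torsion order. First, in a smooth projective family over a smooth connected base, the torsion order of the fiber over any field-valued point divides that of the generic fiber \cite[Section 3]{CL}.

Second, if $f:X\to\PP^m$ is a dominant morphism with geometrically connected generic fiber $X_\eta$, then $\Tor(X)$ divides $\Tor(X_\eta)$; compare \cite[Section 4]{FL}. Indeed, suppose that $N\delta_{X_\eta}$ comes from $z\in\CH_0(X_\eta)$, and let $Z$ be the closure of $z$ in $\PP^m\times X$. Then $N\delta_X=Z_*(f(\delta_X))$, and $f(\delta_X)$ is rationally equivalent to a complex point.

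\begin{thm}\label{thm:absolute}
There is an integer $N>0$ with the following property. For every $d$ and every $H\subset\Gamma_{d,3}$, if a smooth projective model $X$ of $F_{d,3}/H$ is $\OO$-acyclic, then $\Tor(X)$ divides $N$. In particular, Conjecture \ref{conj} holds for all quotients of $F_{d,3}$ whenever $N\mid d$.
\end{thm}

\begin{proof}
The variety $X$ is birational to the hypersurface $1+x_1^d+\dots+x_4^d=0$ in the torus $T=\mathbb{G}_m^4/H$. The five terms are affinely independent characters of $T$. They span a lattice simplex $\Delta$, and $\Delta$ determines $X$ up to birational equivalence. Every nonempty subsum defines a smooth subscheme of $T$, so the equation is nondegenerate. By \cite{Kh}, $h^{3,0}(X)$ is the number of interior lattice points of $\Delta$. Thus $\Delta$ is \emph{hollow}: it has no such points.

Nill and Ziegler \cite[Theorem 1.2]{NZ} prove that, for each $k$, all but finitely many hollow $k$-polytopes, up to lattice isomorphism, have a lattice projection onto a hollow $(k-1)$-polytope. A hollow polygon either projects onto the unit interval or is twice the standard triangle. So there is a finite list of hollow polytopes, of dimensions $1,2,3,4$, such that every $\Delta$ projects onto some member $P$ of the list. The members of dimensions one and two are the two polytopes just named.

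If $\dim P=4$, then $\Delta\cong P$. This accounts for finitely many birational types, and each has finite torsion order by Corollary \ref{cor:main}.

Let $k=\dim P\leq3$. The kernel of the projection is the character lattice of a quotient torus $T'$ of $T$, of dimension $4-k$. The generic fiber of our hypersurface over $T'$ is a hypersurface in $\mathbb{G}_m^k$ over $\CC(T')$. Its Newton polytope is $P$, because distinct characters of $T'$ cannot cancel. It is nondegenerate by generic smoothness, applied to the subsums belonging to the faces of $P$. By the second property above, it suffices to bound the torsion order of a smooth projective model of this fiber. For $k=1$ the fiber is a point. For $k=2$ it is a conic, whose torsion order divides $2$.

Let $k=3$. Fix a smooth projective toric variety whose fan refines the normal fan of $P$. The closures of the nondegenerate surfaces with Newton polytope $P$ form a smooth projective family over an open subset of an affine space. By the first property, it suffices to show that the generic member $S_P$ has finite torsion order.

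This surface has $p_g=q=0$ by \cite{Kh}. By the classification in the appendix of \cite{BKS} on hollow $3$-polytopes, either it is not of general type or it is a classical Godeaux surface, that is, a free quotient of a quintic by $\ZZ/5$. Bloch's conjecture holds in the first case by \cite{BKL} and in the second by \cite{Vo92}. So $\Tor(S_P)$ is finite \cite{BS}. We take for $N$ a common multiple of the finitely many integers obtained.
\end{proof}

We close with an example of what is left.

\begin{rem}
A smooth projective model $X$ of
\[
u^dx^2+x+v^dy^2+y+1=0
\]
is a Fermat quotient of degree $d$. It is birationally a conic bundle over the $(u,v)$-plane, so $\Tor(X)$ divides $2$. For odd $d$, Conjecture \ref{conj} predicts that $\Tor(X)=1$. By Theorem \ref{thm:converse}, this is equivalent to the $2$-integral algebraicity of the corresponding Weil classes. We do not know whether it holds for all odd $d$.
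\end{rem}

\begin{thebibliography}{BKS22}

\bibitem[BKL76]{BKL} S. Bloch, A. Kas and D. Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. 33 (1976), 135--145.

\bibitem[BKS22]{BKS} V. Batyrev, A. Kasprzyk and K. Schaller, \emph{On the Fine interior of three-dimensional canonical Fano polytopes}, in Interactions with Lattice Polytopes, Springer, 2022.

\bibitem[BS83]{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem[CL17]{CL} A. Chatzistamatiou and M. Levine, \emph{Torsion orders of complete intersections}, Algebra Number Theory 11 (2017), 1779--1835.

\bibitem[FL26]{FL} E. Fiammengo and M. L\"uders, \emph{Stably $\mathbb{A}^1$-connected varieties that are not $\mathbb{A}^1$-connected}, arXiv:2612.25123.

\bibitem[GO13]{GO} S. Gorchinskiy and D. Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013), 329--349.

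\bibitem[Haz03]{Ha} F. Hazama, \emph{On the general Hodge conjecture for abelian varieties of CM-type}, Publ. Res. Inst. Math. Sci. 39 (2003), 625--655.

\bibitem[Kho78]{Kh} A. G. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem[Kim05]{Ki} S. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005), 173--201.

\bibitem[KS16]{KS} B. Kahn and R. Sujatha, \emph{Birational motives, I: pure birational motives}, Ann. K-Theory 1 (2016), 379--440.

\bibitem[MS82]{MS} A. S. Merkurjev and A. A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 1011--1046.

\bibitem[NZ11]{NZ} B. Nill and G. M. Ziegler, \emph{Projecting lattice polytopes without interior lattice points}, Math. Oper. Res. 36 (2011), 462--467.

\bibitem[Ope26]{OA} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, September 2026, \url{https://github.com/openai/math}.

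\bibitem[SK79]{SK} T. Shioda and T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. 31 (1979), 97--115.

\bibitem[Voi92]{Vo92} C. Voisin, \emph{Sur les z\'ero-cycles de certaines hypersurfaces munies d'un automorphisme}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 19 (1992), 473--492.

\bibitem[Voi17]{Vo17} C. Voisin, \emph{On the universal $\CH_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. 19 (2017), 1619--1653.

\end{thebibliography}

\end{document}
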